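# Homogeneous multigrid for HDG, uniformly in the mesh size, the polynomial degree and the stabilization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a V-cycle that uses the condensed HDG discretization on every level and converges with one smoothing step. Its contraction number is bounded below 1 uniformly in the mesh size, the number of levels, the polynomial degree and all stabilization parameters τ ≥ 0. The result holds in every dimension d ≥ 2, assumes no elliptic regularity, and includes the hybridized Raviart–Thomas and Brezzi–Douglas–Marini methods. We also remove the regularity assumption from the known convergence theorems for the V-cycles of Lu, Rupp and Kanschat.

## 1. Introduction

### Known results

Lu, Rupp and Kanschat [1] introduced *homogeneous* multigrid for the hybridizable discontinuous Galerkin (HDG) method, in which every level carries the same scheme. They proved V-cycle convergence under four restrictions:

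1. full H² regularity;
2. sufficiently many smoothing steps;
3. a fixed polynomial degree p;
4. stabilization τ ≃ 1/h.

In [2] they relaxed the fourth to τh ≲ 1 and admitted a class of injection operators. Di Pietro, Dong, Kanschat, Matalon and Rupp [3] included hybrid high-order (HHO) methods. They allow $H^{1+s}$ regularity with s > 1/2, but only for the variable V-cycle. Badia and Manyer [4] treat agglomerated polytopal meshes, with H² regularity and constants depending on p. The earlier heterogeneous method [5] uses conforming elements on the coarse levels.

The second restriction is a familiar obstacle for non-inherited forms. Brenner's theory of nonconforming V-cycles [6] needs sufficiently many steps. For Crouzeix–Raviart elements, Oswald [7] treats additive preconditioners, and Chen [8] obtains a one-step cycle through nested flux spaces. Wong [9] shows that a one-step V-cycle can diverge under the classical axioms.

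Vertex patches give p-uniform two-level methods for conforming elements [10]; see also [11]. For interior penalty DG on tetrahedra this was recently proved by Li and Zheng [12]. For condensed HDG systems on simplices, the best bound I know is the polylogarithmic one of Schöberl and Lehrenfeld [13].

### What is new

Theorem 1 is a vertex-patch splitting of the HDG skeleton space that is uniform in both p and τ. Theorem 2(a) removes all four restrictions simultaneously, for an explicit local injection. Theorem 2(b) removes the regularity assumption for every injection in the class of [2].

The proofs rest on three observations.

- The HDG energy always contains a hidden penalty of size p/h, even when τ = 0.
- The degree-preserving decomposition that Diening, Storn and Tscherpel [14] used in L² involves differentiation along a vector field tangent to every face. Together with the hidden penalty, this makes it stable in the HDG energy.
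- The energy defects caused by non-inherited forms can be summed along the whole cycle and bounded by the energy that the smoothers remove.

## 2. Setting and results

### 2.1 Discretization

Let $\Omega\subset\mathbb R^d$, $d\ge2$, be a bounded Lipschitz polytope. Let $\mathcal T_0,\mathcal T_1,\dots$ be nested, conforming, uniformly shape-regular simplicial meshes, with $h_T\simeq2^{-\ell}$ for $T\in\mathcal T_\ell$. We consider
$$-\operatorname{div}(\kappa\nabla u)=f\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega ,$$
where $\kappa$ is symmetric positive definite and constant on each cell of $\mathcal T_0$.

Constants, including those in $\lesssim$ and $\simeq$, depend only on $d,\Omega,\kappa$, the mesh regularity constants, and the constants $C_S,C_I$ below where these are used. **They do not depend on the level, on $p$, or on $\tau$.** A norm or inner product with a set as subscript is that of $L^2$.

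Fix $p\ge1$. Let $M_\ell$ consist of the functions on the faces of $\mathcal T_\ell$ that lie in $\mathbb P_p(F)$ on each face $F$ and vanish on $\partial\Omega$. On a cell $T$ put
$$g(u,\lambda;r)=(\nabla u,r)_T+(\lambda-u,r\cdot n)_{\partial T}=-(u,\operatorname{div}r)_T+(\lambda,r\cdot n)_{\partial T}.$$
The discrete gradient $G(u,\lambda)\in\mathbb P_p(T)^d$ is defined by $(G,r)_T=g(u,\lambda;r)$ for all $r\in\mathbb P_p(T)^d$.

Choose arbitrary numbers $\tau_{T,F}\ge0$, independently for each level, cell and face. Define $a_\ell=\sum_{T\in\mathcal T_\ell}a_T$ by
$$a_T(\lambda,\lambda)=\min_{u\in\mathbb P_p(T)}\Big(\|\kappa^{1/2}G(u,\lambda)\|_T^2+\sum_{F\subset\partial T}\tau_{T,F}\|\lambda-u\|_F^2\Big).\tag{2.1}$$
The Euler–Lagrange equations are the LDG-H local solver, with flux $-\kappa G$. Thus $a_\ell$ is the condensed HDG form of [1, 15]. For $\tau=0$ it is the condensed form of the hybridized Raviart–Thomas and Brezzi–Douglas–Marini methods. It is positive definite [15].

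For $1\le k\le p$, let $V_\ell^k\subset H_0^1(\Omega)$ be the Lagrange space of degree $k$, with inner product $(\kappa\nabla v,\nabla w)_\Omega$. Put $V_\ell=V_\ell^1$. On each of these spaces and on $M_\ell$, we write $a(\cdot,\cdot)$ and $\|\cdot\|$ for the energy product and norm. Orthogonality and adjoints refer to these products unless stated otherwise.

Let $\gamma_\ell:V_\ell^p\to M_\ell$ be the trace. Taking $u=v$ in (2.1) gives
$$\|\gamma_\ell v\|\le\|v\|.\tag{2.2}$$
Let $\pi\mu$ be the cellwise affine function with the same face means as $\mu$. For affine $w$ and $\lambda=w|_{\partial T}$, the function $u=w$ is a minimizer in (2.1). Hence
$$a_T(w,\mu)=(\kappa\nabla w\cdot n,\mu)_{\partial T}=(\kappa\nabla w,\nabla\pi\mu)_T.\tag{2.3}$$
So $\gamma_\ell$ is an isometry on $V_\ell$, and we regard $V_\ell$ as a subspace of $M_\ell$. Taking $w=\pi\mu$ also gives $\|\nabla\pi\mu\|_T^2\lesssim a_T(\mu,\mu)$.

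Define $E\mu\in V_\ell$ by averaging the values of $\pi\mu$ at each interior vertex. Then $E$ is a projection onto $V_\ell$. The standard averaging estimate for Crouzeix–Raviart functions [16] reads
$$\|E\mu\|^2+\sum_Th_T^{-2}\|\pi\mu-E\mu\|_T^2\lesssim\sum_T\|\nabla\pi\mu\|_T^2\lesssim\|\mu\|^2.\tag{2.4}$$
We define $\pi$ and $E$ on $V_\ell^k$ in the same way, and (2.4) holds there too.

### 2.2 Vertex patches

Let $Y$ be $M_\ell$ or $V_\ell^k$. For each vertex $z$, including boundary vertices, define a subspace $Y_z$. In $M_\ell$ it consists of the functions vanishing on all faces that do not contain $z$. In $V_\ell^k$ it consists of the functions vanishing on all cells that do not contain $z$.

Let $P_z$ be the orthogonal projection onto $Y_z$, and put
$$\Lambda=\frac1{d+1}\sum_zP_z,\qquad |y|_s^2=a(\Lambda^sy,y).$$
Each cell has $d+1$ vertices, so $0<\Lambda\le1$ and $|y|_s$ is nonincreasing in $s$. The norms $|\cdot|_1$ and $|\cdot|_{-1}$ are dual with respect to $a$. The additive Schwarz identity says
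$$|y|_{-1}^2=(d+1)\min\Big\{\sum_z\|y_z\|^2:\ y=\sum_zy_z,\ y_z\in Y_z\Big\}.$$

**Theorem 1.** *On any conforming shape-regular simplicial mesh on whose cells $\kappa$ is constant, quasi-uniform or not,*
$$|y|_{-1}^2\simeq\|y\|^2+\sum_Th_T^{-2}\|\pi y\|_T^2\qquad(y\in Y).\tag{2.5}$$
*In particular, by (2.4),*
$$|y-Ey|_{-1}\lesssim\|y\|.\tag{2.6}$$
*Hence the additive Schwarz method with the vertex patches and the conforming linear space has condition number bounded independently of $h$, $p$ and $\tau$.*

### 2.3 The V-cycle

A smoother with error operator $K$ on $M_\ell$ is *admissible* if both $K$ and $K^*$ satisfy
$$|y|_1^2+|y-Ky|_{-1}^2\le C_S\big(\|y\|^2-\|Ky\|^2\big).\tag{2.7}$$

Patch Jacobi, $K=1-\omega\Lambda$ with $0<\omega\le1$, is admissible with $C_S=2/\omega$.

Undamped patch Gauss–Seidel is admissible in any ordering. Indeed, let $c_1,c_2,\dots$ be its successive corrections. Then $y-Ky=\sum c_i$ and $\|y\|^2-\|Ky\|^2=\sum\|c_i\|^2$. Moreover $P_{z_i}y=c_i+\sum_{j<i}P_{z_i}c_j$, where only neighbouring vertices contribute. These facts give (2.7).

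An injection $I_\ell:M_{\ell-1}\to M_\ell$ is *admissible* if
$$I_\ell v=v\quad(v\in V_{\ell-1}),\qquad |I_\ell\mu|_{-1}\le C_I|\mu|_{-1}.$$

We also define explicit injections $I^{k,\nu}_\ell$ for $1\le k\le p$ and $\nu\ge0$. Given $\mu\in M_{\ell-1}$, start from $v=E\mu$. Repeat $\nu$ times the update $v\leftarrow v+\frac1{d+1}\sum_zc_z$, where $c_z\in(V^k_{\ell-1})_z$ solves
$$a(c_z,\psi)=a_{\ell-1}(\mu,\gamma_{\ell-1}\psi)-a(v,\psi)\qquad\text{for all }\psi\in(V_{\ell-1}^k)_z .$$
Then set $I_\ell^{k,\nu}\mu=\gamma_\ell v$.

This operator is local and fixes $V_{\ell-1}$. For $k=p$ it passes through continuous functions of full degree, as the injection of [1] does. For $k=1$, (2.3) shows that the updates are point Jacobi steps on the vertex values, at a cost independent of $p$. The idea of relaxing a prolongation comes from smoothed aggregation [17].

The V-cycle $B_\ell$ is exactly that of [1]. Let $\mathcal K_\ell=\cdots K^*K$ be the product of $m$ alternating factors, and let $A_\ell$ be the stiffness operator. Then $\mathcal B_\ell=B_\ell A_\ell$ is self-adjoint and is given by
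$$\mathcal B_0=1,\qquad 1-\mathcal B_\ell=\mathcal K_\ell^*\,(1-I_\ell\mathcal B_{\ell-1}I_\ell^*)\,\mathcal K_\ell.\tag{2.8}$$

**Theorem 2.** *Let the smoothers be admissible. The following hold with constants $\beta>0$, $C$, $\nu_0$, $m_0$, $\omega_0>0$ and $q<1$ that are independent of $L$, $p$, $\tau$, $k$, $\nu$ and $m$.*

**(a)** *With the injections $I^{k,\nu}_\ell$, $\nu\ge\nu_0$, the V-cycle converges for every $m\ge1$:*
$$\|1-\mathcal B_L\|\le\min\{q,\ Cm^{-\beta}\}.$$

**(b)** *With any admissible injections, $\|1-\mathcal B_L\|\le Cm^{-\beta}\le q$ for $m\ge m_0$.*

**(c)** *Let each $I_\ell$ be admissible with range $V_{\ell-1}$, for example the plain average $I_\ell^{1,0}=E$. Use one patch Jacobi step with $0<\omega\le\omega_0$, and damp the coarsest solve too, so that $\mathcal B_0=\omega$. Then $0\le1-\mathcal B_L\le q_\omega<1$, with $q_\omega$ independent of $L,p,\tau$.*

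**(d)** *With any admissible injections and $m_\ell=2^{L-\ell}$ steps on level $\ell$, we have $C^{-1}\le\mathcal B_L\le C$.*

Part (d) is a $p$- and $\tau$-uniform version of the variable V-cycle results of [3, 18].

## 3. Proof of Theorem 1

Let $T$ have diameter $h$, vertices $z_i$ and barycentric coordinates $\phi_i$. Let $F_i$ be the face opposite $z_i$, let $\rho_i$ be the height over $F_i$, and write $\tau_i=\tau_{T,F_i}$. Let $\mathcal H_j$ be the $L^2(T)$-orthogonal complement of $\mathbb P_{j-1}$ in $\mathbb P_j$.

### 3.1 Two classical facts

For $\psi\in\mathcal H_j$ we have $(x-z_i)\cdot\nabla\psi-j\psi\in\mathbb P_{j-1}$. The divergence theorem for $(x-z_i)\psi^2$ therefore gives
$$\rho_i\|\psi\|_{F_i}^2=(2j+d)\|\psi\|_T^2.\tag{3.1}$$
Since the dimensions agree, restriction $\mathcal H_j\to\mathbb P_j(F_i)$ is bijective.

The second fact concerns the Legendre operator of the simplex; see [19]. Put
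$$\mathsf M=\sum_i\phi_i(z_i-x)(z_i-x)^{\top}=\sum_i\phi_iz_iz_i^{\top}-xx^{\top},\qquad\mathcal J=-\operatorname{div}(\mathsf M\nabla\,\cdot\,).$$
The field
$$X_i=\phi_i\,(z_i-x)$$
vanishes on $F_i$ and is tangent to the other faces. Hence $\mathsf Mn=0$ on $\partial T$, and $\mathcal J$ is symmetric in $L^2(T)$. Also $\mathcal J-j(j+d)$ maps $\mathbb P_j$ into $\mathbb P_{j-1}$. It follows that $\mathcal J=j(j+d)$ on $\mathcal H_j$. Since $\phi_i^2\le\phi_i$,
$$\|X_i\cdot\nabla v\|_T^2\le(\mathcal Jv,v)_T\le p(p+d)\|v\|_T^2\qquad(v\in\mathbb P_p).\tag{3.2}$$
The same argument proves this bound on each face.

### 3.2 The hidden penalty

**Lemma 3.** *Let $\lambda$ be facewise of degree $p$ on $\partial T$, and let $u_0\in\mathbb P_p(T)$. There is $u\in\mathbb P_p(T)$ with $G(u,\lambda)=G(u_0,\lambda)=:G$ such that*

1. $(p/h)\|\lambda-u\|_{\partial T}^2\lesssim\|G\|_T^2$;
2. $\sum_i\tau_i\|\lambda-u\|_{F_i}^2\lesssim\sum_i\tau_i\|\lambda-u_0\|_{F_i}^2$;
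3. $|g(u,\lambda;r)|\lesssim\|G\|_T\|r\|_T$ *for all $r\in\mathbb P_{p+1}(T)^d$*;
4. $\|u\|_T\lesssim h\|G\|_T+\|\pi\lambda\|_T$.

*Proof.* Number the faces so that $\tau_0$ is largest. Let $\psi_i\in\mathcal H_p$ equal $\lambda-u_0$ on $F_i$, and put $u=u_0+\psi_0$. This does not change $G$, because $\psi_0$ is orthogonal to $\operatorname{div}\mathbb P_p^d$. On $F_i$ we have $\lambda-u=\psi_i-\psi_0$.

(1) For $i\ne0$ and $\chi\in\mathcal H_p$, take $r=(z_0-z_i)\chi$. Its normal component is $\rho_i\chi$ on $F_i$, is $-\rho_0\chi$ on $F_0$, and vanishes on the other faces. Also $(\nabla u_0,r)_T=0$. The polarized form of (3.1) gives
$$(G,r)_T=\rho_i(\psi_i,\chi)_{F_i}-\rho_0(\psi_0,\chi)_{F_0}=(2p+d)(\psi_i-\psi_0,\chi)_T .$$
Thus $\|\psi_i-\psi_0\|_T\le h\|G\|_T/(2p+d)$. Apply (3.1) once more.

(2) By (3.1) and $\tau_i\le\tau_0$,
$$\tau_i\|\psi_i-\psi_0\|_{F_i}^2\le2\tau_i\|\psi_i\|_{F_i}^2+2\frac{\rho_0}{\rho_i}\tau_0\|\psi_0\|_{F_0}^2 .$$

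(3) Write $r=r'+r''$ with $r'\in\mathbb P_p^d$ and $r''\in\mathcal H_{p+1}^d$. Then
$$g(u,\lambda;r)=(G,r')_T+(\lambda-u,r''\cdot n)_{\partial T}.$$
By (3.1), $\|r''\|_{\partial T}^2\lesssim(p/h)\|r''\|_T^2$. Now use (1).

(4) Let $\bar u$ be the mean of $u$. Choose $w\in\mathbb P_p$ with $\mathcal Jw=u-\bar u$, and put $r=\mathsf M\nabla w\in\mathbb P_{p+1}^d$. Since $r\cdot n=0$, we have $g(u,\lambda;r)=\|u-\bar u\|_T^2$. Since $0\le\mathsf M\le h^2$,
$$\|r\|_T^2\le h^2(\mathcal Jw,w)_T\le h^2\|u-\bar u\|_T^2 .$$
So (3) gives $\|u-\bar u\|_T\lesssim h\|G\|_T$.

Let $\bar\lambda_0$ be the mean of $\lambda$ on $F_0$. Testing with $x-z_0$ gives $(G,x-z_0)_T=d|T|(\bar\lambda_0-\bar u)$. Hence $|T|^{1/2}|\bar\lambda_0-\bar u|\le h\|G\|_T$. Finally, $|T|^{1/2}|\bar\lambda_0|\lesssim\|\pi\lambda\|_T$. ∎

### 3.3 A partition of unity that preserves the degree

Define
$$D_iv=\phi_iv+\frac1pX_i\cdot\nabla v=\phi_i\Big(v+\frac1p(z_i-x)\cdot\nabla v\Big).$$
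For $v\in\mathbb P_p$, Euler's identity shows that the bracket has degree at most $p-1$. So $D_i$ preserves $\mathbb P_p$. Since $\sum_iX_i=0$, we have $\sum_iD_i=1$.

Because $X_i$ is tangential, $D_i$ also acts on functions defined only on a face, and it commutes with traces. It gives zero on $F_i$, and on every other face it depends only on that face and on $z_i$. By (3.2), it is uniformly bounded in $L^2$ on $\mathbb P_p(T)$ and on each $\mathbb P_p(F)$. This $L^2$-stable decomposition goes back to [14]. We need its stability in energy.

**Lemma 4.** $a_T(D_i\lambda,D_i\lambda)\lesssim a_T(\lambda,\lambda)+h^{-2}\|\pi\lambda\|_T^2$.

*Proof.* Drop the index $i$. Apply Lemma 3 to a minimizer $u_0$ in (2.1), and use $Du$ as a competitor for $D\lambda$. On each face $D\lambda-Du=D(\lambda-u)$. By Lemma 3(2), the penalty term is therefore $\lesssim a_T(\lambda,\lambda)$.

To bound the gradient term, take $r\in\mathbb P_p^d$ and form its Lie derivative as a flux:
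$$r^\sharp=(X\cdot\nabla)r+(\operatorname{div}X)\,r-(r\cdot\nabla)X\in\mathbb P_{p+1}^d .$$
We have $|\nabla X|\lesssim1$, so (3.2) gives $\|r^\sharp\|_T\lesssim p\|r\|_T$. Moreover
$$\operatorname{div}r^\sharp=\operatorname{div}(X\operatorname{div}r)\ \text{ in }T,\qquad r^\sharp\cdot n=\operatorname{div}_F\big((r\cdot n)X\big)\ \text{ on each face }F.$$
The first identity follows by expansion. For the second, $X\cdot n=0$ on $F$ implies $r\cdot\nabla(X\cdot n)=(r\cdot n)\,\partial_n(X\cdot n)$, while $\operatorname{div}_FX=\operatorname{div}X-\partial_n(X\cdot n)$.

Integrate by parts on $T$ and on each $F$. No boundary terms appear, because $X$ is tangent to $\partial T$ and to $\partial F$. We obtain
$$g(X\cdot\nabla u,X\cdot\nabla\lambda;r)=-g(u,\lambda;r^\sharp).$$
Consequently
$$g(Du,D\lambda;r)=g\big(u,\lambda;\ \phi r-p^{-1}r^\sharp\big)+(u\nabla\phi,r)_T .$$
The test field on the right has degree at most $p+1$ and norm $\lesssim\|r\|_T$. Parts (3) and (4) of Lemma 3 now give
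$$\|G(Du,D\lambda)\|_T\lesssim\|G\|_T+h^{-1}\|\pi\lambda\|_T .\qquad∎$$

*Proof of Theorem 1.* The local operators assemble into maps $D_z:M_\ell\to(M_\ell)_z$ with $\sum_zD_z=1$. Summing Lemma 4 over the cells proves "$\lesssim$" in (2.5).

For $V_\ell^k$, use the same operators with $k$ in place of $p$. They preserve continuity and zero boundary values. Differentiating $D_iv$ and applying (3.2) to the components of $\nabla v$ gives
$$\|\nabla D_iv\|_T\lesssim\|\nabla v\|_T+h^{-1}\|v\|_T .$$
The Poincaré inequality
$$\|v-\pi v\|_T\lesssim h\|\nabla v\|_T\tag{3.3}$$
then proves "$\lesssim$" in this case too.

Conversely, let $y=\sum_zy_z$. On a cell containing $z$, the affine function $\pi y_z$ has zero mean on the face opposite $z$. Hence $\|\pi y_z\|_T\lesssim h_T\|\nabla\pi y_z\|_T$. Only $d+1$ summands contribute on each cell, so "$\gtrsim$" follows from the last inequality in (2.4). ∎

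## 4. A substitute for elliptic regularity

Let $Q_j$ be the $L^2$ projection onto $V_j$, with $Q_{-1}=0$, and let $W_j$ be the range of $Q_j-Q_{j-1}$. We use the classical multilevel norm equivalence for conforming linear elements [20, 21], which needs no elliptic regularity:
$$\Big\|\sum_jw_j\Big\|^2\simeq\sum_j4^j\|w_j\|_\Omega^2\qquad(w_j\in W_j).\tag{4.1}$$

Let $Y$ be $M_\ell$ or $V_\ell^k$. Put $Y^j=W_j$ for $j\le\ell$ and $Y^{\ell+1}=\ker E$. Each $y\in Y$ has a unique decomposition $y=\sum_{j=0}^{\ell+1}y^j$ with $y^j\in Y^j$. By (2.4) and (2.5), $|y|_{-1}^2\simeq\|y\|^2+4^\ell\|Ey\|_\Omega^2$. Combining this with (2.4) and (4.1) gives
$$\|y\|^2\simeq\sum_j\|y^j\|^2,\qquad|y|_{-1}^2\simeq\sum_j4^{\ell-j}\|y^j\|^2 .\tag{4.2}$$

We also have a strengthened Cauchy–Schwarz inequality in $Y$:
$$|w|_1\lesssim2^{(j-\ell)/2}\|w\|\qquad(w\in V_j,\ j\le\ell).\tag{4.3}$$
To prove it, let $\mu\in Y$ and sum (2.3), or Green's formula, over $\mathcal T_\ell$. The contributions of faces interior to a cell of $\mathcal T_j$ cancel. Scaling for piecewise affine functions then gives
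$$|a(w,\mu)|=\Big|\sum_{T\in\mathcal T_j}(\kappa\nabla w\cdot n,\pi\mu)_{\partial T}\Big|\lesssim2^{j/2}\|w\|\;2^{\ell/2}\|\pi\mu\|_\Omega .$$
By (2.5), $\|\pi\mu\|_\Omega\lesssim2^{-\ell}|\mu|_{-1}$, which proves (4.3).

Define the residual of $y$ on scale $j$ by
$$\sigma_j(y)=\sup\{a(y,w):\ w\in Y^j,\ \|w\|\le1\}.$$

**Lemma 5.** *For $0\le s\le1$,*
$$|y|_s^2\simeq\sum_{j=0}^{\ell+1}4^{s(j-\ell)}\sigma_j(y)^2 .\tag{4.4}$$
*There is $\alpha\in(0,1/8]$, independent of $\ell,p,k,\tau$, such that*
$$\sum_{j=0}^{\ell+1}2^{(j-\ell)/2}\|y^j\|\lesssim|y|_{2\alpha}\le|y|_\alpha .\tag{4.5}$$

*Proof.* For $s=0$ and $s=1$, (4.4) is the dual of (4.2). The map sending $y$ to its orthogonal projections onto the spaces $Y^j$ is a linear bijection onto $\prod_jY^j$, and these projections have norms $\sigma_j(y)$. Interpolating this map and its inverse gives (4.4) for all $s$.

For (4.5) we use exponential weights, in the manner of Combes and Thomas [22]. If $i<j$, apply (4.2) and (4.3) on level $\min(j,\ell)$ to get
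$$|a(y^i,y^j)|\lesssim2^{-|i-j|/2}\|y^i\|\|y^j\|.$$
Put $\hat y^j=2^{s(j-\ell)}y^j$ and $N^2=\sum_j\|\hat y^j\|^2$. Comparison with $\|\sum_j\hat y^j\|^2\ge cN^2$ yields
$$a\Big(y,\sum_j2^{s(j-\ell)}\hat y^j\Big)=\sum_{i,j}2^{s(j-i)}a(\hat y^i,\hat y^j)\ge\Big(c-C\sum_{n\in\mathbb Z}|2^{sn}-1|\,2^{-|n|/2}\Big)N^2 .$$
The series tends to zero as $s\to0$. Fix $s=2\alpha\in(0,1/4]$ so that the bracket is at least $c/2$. By (4.4), the left side is $\lesssim|y|_sN$. Thus $N\lesssim|y|_{2\alpha}$, and Cauchy–Schwarz gives (4.5). ∎

From now on $\beta=\alpha/2$.

## 5. The energy defect between two levels

We first record some properties of $I^{k,\nu}_\ell$. Consider the traces $\gamma=\gamma_{\ell-1}$ and $\gamma_\ell$ as maps on $V^k_{\ell-1}$, and let $\Lambda$ be the patch operator of that space. By (2.2), (2.5) and (3.3),
$$\|\gamma_\ell v\|\le\|v\|,\qquad|\gamma_\ell v|_{-1}\lesssim|v|_{-1}.\tag{5.1}$$
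Each update in the definition of the injection is $v\leftarrow v+\Lambda(\gamma^*\mu-v)$. By (2.3), $\gamma^*$ fixes $V_{\ell-1}$. Hence
$$I_\ell^{k,\nu}=\gamma_\ell\big[\gamma^*-(1-\Lambda)^\nu\gamma^*(1-E)\big].\tag{5.2}$$
The bracket also equals $E+(1-(1-\Lambda)^\nu)\gamma^*(1-E)$. The operator $E$ is bounded in $|\cdot|_{-1}$ by (4.2), and $(1-(1-t)^\nu)^2\le\nu t$ on $[0,1]$. So $I_\ell^{k,\nu}$ is admissible, with $C_I\lesssim\sqrt{\nu+1}$.

**Lemma 6.** *Let $I=I_\ell$ fix $V_{\ell-1}$, and let $y\in M_\ell$.*

1. *Without further assumptions, $\|y\|^2-\|I^*y\|^2\lesssim|y|_\alpha^2$.*
2. *If $I$ is admissible, then $\|I^*y\|^2-\|y\|^2\lesssim|y|_\alpha^2$.*
3. *If $I=I_\ell^{k,\nu}$, then $\|I^*y\|^2-\|y\|^2\lesssim(\nu+1)^{-\beta}|y|_\alpha^2$.*

*Only the constant in (2) depends on $C_I$.*

*Proof.* Let $v$ be the orthogonal projection of $y$ onto $V_{\ell-1}$. Since $I$ fixes this space, $v$ is also the projection of $I^*y$. With $\zeta=I^*y-v$,
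$$\|I^*y\|^2-\|y\|^2=\|\zeta\|^2-\|y-v\|^2 .$$

(1) Put $\bar y=\sum_{j<\ell}y^j\in V_{\ell-1}$. By (4.5), $\|y-v\|\le\|y-\bar y\|\lesssim|y|_\alpha$.

(2) In $M_{\ell-1}$, (4.3) and (4.5) give
$$|v|_1\le\|v-\bar y\|+\sum_{j<\ell}|y^j|_1\lesssim|y|_\alpha .$$
Put $r=\zeta-E\zeta$, so that $|r|_{-1}\lesssim\|\zeta\|$ by (2.6). Since $\zeta\perp V_{\ell-1}$,
$$\|\zeta\|^2=a_{\ell-1}(\zeta,r)=a_\ell(y,Ir)-a_{\ell-1}(v,r)\lesssim(|y|_1+|v|_1)\|\zeta\|.$$
Thus $\|\zeta\|\lesssim|y|_\alpha$.

(3) Put $w=\gamma_\ell^*y$ and $\tilde w=(1-\Lambda)^\nu w$. Duality and interpolation in (5.1) give $\|w\|\le\|y\|$ and $|w|_\alpha\lesssim|y|_\alpha$. By (5.2), $I^*y=\gamma w+\xi$, where
$$a_{\ell-1}(\xi,\mu)=-a_{\ell-1}(\gamma\tilde w,\mu-E\mu)\qquad(\mu\in M_{\ell-1}).$$
In particular $\xi\perp V_{\ell-1}$. Furthermore
$$\|\xi\|\lesssim|\gamma\tilde w|_1\lesssim\sum_{j\le\ell}2^{(j-\ell)/2}\|\tilde w^j\|\lesssim|\tilde w|_{2\alpha}\le(\nu+1)^{-\alpha/2}|w|_\alpha .$$
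The first step is (2.6). The second is (4.3), with (2.2) for the component in $\ker E$. The third is (4.5) in $V_{\ell-1}^k$. The last uses $t^\alpha(1-t)^{2\nu}\le(\nu+1)^{-\alpha}$ on $[0,1]$.

By (4.5) again, $\|w-Ew\|\lesssim|w|_\alpha$. Therefore
$$\|I^*y\|^2=\|\gamma w\|^2+2a_{\ell-1}(\gamma(w-Ew),\xi)+\|\xi\|^2\le\|y\|^2+C(\nu+1)^{-\beta}|y|_\alpha^2 .\qquad∎$$

## 6. Proof of Theorem 2

Fix $e\in M_L$ and follow the descending half of the cycle:
$$y_L=e,\qquad x_\ell=\mathcal K_\ell y_\ell,\qquad y_{\ell-1}=I_\ell^*x_\ell\quad(\ell\ge1),\qquad x_0=0 .$$
Put
$$\delta_\ell=y_\ell-x_\ell,\qquad\eta_\ell^2=\|y_\ell\|^2-\|x_\ell\|^2,\qquad S=\sum_{\ell=0}^L\eta_\ell^2 .$$
Induction in (2.8), followed by rearrangement of the sum, gives
$$S=a_L(\mathcal B_Le,e),\qquad S-\|e\|^2=\sum_{\ell=1}^L\big(\|I_\ell^*x_\ell\|^2-\|x_\ell\|^2\big).\tag{6.1}$$

**Lemma 7.** *For $\ell\ge1$,*
$$|x_\ell|_1\lesssim m^{-1/2}\eta_\ell,\qquad\|\delta_\ell\|\lesssim\eta_\ell,\qquad|\delta_\ell|_{-1}\lesssim m^{1/2}\eta_\ell .$$

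*Proof.* Write $y=y_\ell$ and $H=K^*K$, so that $0\le H\le1$. Let $y^{(i)}$ be the result of $i$ alternating smoothing steps. Then $\|y^{(i)}\|^2=a(H^iy,y)$. The decrements $\epsilon_i^2=a(H^{i-1}(1-H)y,y)$ are nonincreasing, and $\sum_{i\le m}\epsilon_i^2=\eta_\ell^2$.

By (2.7), $|x_\ell|_1^2\lesssim\epsilon_{m+1}^2\le\eta_\ell^2/m$, and $|\delta_\ell|_{-1}\lesssim\sum_{i\le m}\epsilon_i\le m^{1/2}\eta_\ell$. For even $i\le m$,
$$\|y-y^{(i)}\|^2=\|(1-H^{i/2})y\|^2\le a((1-H^i)y,y)\le\eta_\ell^2 .$$
If $m$ is odd, the last step adds at most $C\epsilon_m$ to the norm. ∎

The next estimate controls all levels at once.

**Proposition 8.** *If each $I_\ell$ fixes $V_{\ell-1}$, then*
$$\sum_{\ell=1}^L|x_\ell|_\alpha^2\lesssim m^{-\beta}S ,$$
*with a constant independent of the injections.*

*Proof.* For $w\in V_{i-1}$ we have
$$a_i(x_i,w)=a_{i-1}(y_{i-1},w)=a_{i-1}(x_{i-1},w)+a_{i-1}(\delta_{i-1},w).\tag{6.2}$$
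Take $w\in W_j$ with $j\le\ell$, and iterate from level $\ell$ down to level $j$. This gives
$$\sigma_j(x_\ell)\le b_j:=\sigma_j(x_j)+\sum_{i=j}^L\sigma_j(\delta_i).$$
The bound $b_j$ does not depend on $\ell$.

By (4.4) and Lemma 7, $\sigma_j(x_j)+\sigma_{j+1}(x_j)\lesssim\eta_j$. By (4.3) and Lemma 7, for $j\le i$,
$$\sigma_j(\delta_i)\lesssim\eta_i\min\{1,(m2^{j-i})^{1/2}\}\le\eta_i\,(m2^{j-i})^{\alpha/8}.$$
On level $0$ these bounds are immediate from $x_0=0$ and $\|\delta_0\|=\eta_0$. Young's convolution inequality now yields $\sum_jb_j^2\lesssim m^{\alpha/4}S$.

Put $\vartheta=3\alpha/4$, and define $s\in(0,1)$ by $\alpha=(1-\vartheta)s+\vartheta$. By (4.4),
$$\sum_\ell|x_\ell|_s^2\lesssim\sum_\ell\Big(\eta_\ell^2+\sum_{j\le\ell}4^{s(j-\ell)}b_j^2\Big)\lesssim m^{\alpha/4}S .$$
Lemma 7 also gives $\sum_\ell|x_\ell|_1^2\lesssim S/m$. By Hölder's inequality,
$$\sum_\ell|x_\ell|_\alpha^2\le\Big(\sum_\ell|x_\ell|_s^2\Big)^{1-\vartheta}\Big(\sum_\ell|x_\ell|_1^2\Big)^{\vartheta}\lesssim m^{\alpha/4-\vartheta}S=m^{-\beta}S .\qquad∎$$

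**Proof of (a).** Insert parts (1) and (3) of Lemma 6 into (6.1), and apply Proposition 8:
$$-Cm^{-\beta}S\le S-\|e\|^2\le C\big(m(\nu+1)\big)^{-\beta}S .\tag{6.3}$$
Choose $\nu_0$ with $C(\nu_0+1)^{-\beta}\le1/3$. For $\nu\ge\nu_0$ and every $m\ge1$, the spectrum of $\mathcal B_L$ then lies in
$$\Big[\frac1{1+Cm^{-\beta}},\ \frac1{1-m^{-\beta}/3}\Big]\subset\Big[\frac1{1+C},\ \frac32\Big].$$
This proves (a). The left inequality in (6.3) holds for all injections that fix the spaces $V_{\ell-1}$.

**Proof of (b).** With Lemma 6(2) in place of Lemma 6(3), we get $\big|S-\|e\|^2\big|\le Cm^{-\beta}S$. Choose $m_0$ so that $Cm_0^{-\beta}\le1/3$.

**Proof of (c).** Damping the coarsest solve replaces $S$ by
$$S_\omega=\sum_{\ell\ge1}\eta_\ell^2+\omega\|y_0\|^2\ge\omega S .$$
The left inequality in (6.3) gives $S_\omega\ge c_\omega\|e\|^2$ with $c_\omega>0$. It remains to show $S_\omega\le\|e\|^2$. The constants below do not depend on $\omega$.

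We have $\delta_\ell=\omega\Lambda y_\ell$ for $\ell\ge1$. Redefine $\delta_0=\omega y_0$, and put
$$R=\sum_{\ell=0}^La_\ell(y_\ell,\delta_\ell),\qquad N^2=\sum_{\ell=0}^L|\delta_\ell|_{-1}^2 .$$
Then $S_\omega\le2R$ and $N^2\lesssim\omega R$. On level $0$ this uses $|\cdot|_{-1}\simeq\|\cdot\|$, which follows from (4.2).

Let $v_\ell=I_{\ell+1}\delta_\ell\in V_\ell$ for $\ell<L$, and let $v_L=\delta_L$. By (6.2),
$$a_\ell(y_\ell,\delta_\ell)=a_L(e,v_\ell)-\sum_{i>\ell}a_i(\delta_i,v_\ell).$$
Admissibility and (4.3) give $\|v_\ell\|\lesssim|\delta_\ell|_{-1}$ and, for $i>\ell$,
$$|a_i(\delta_i,v_\ell)|+|a_L(v_i,v_\ell)|\lesssim2^{(\ell-i)/2}|\delta_i|_{-1}|\delta_\ell|_{-1}.$$
Hence $\|\sum_\ell v_\ell\|\lesssim N$, and
$$R\lesssim\|e\|N+N^2\lesssim\|e\|\sqrt{\omega R}+\omega R .$$
For small $\omega$ this implies $R\lesssim\omega\|e\|^2$. Decreasing $\omega_0$ if necessary, we get $S_\omega\le\|e\|^2$.

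**Proof of (d).** Identity (6.1) and Lemma 7 hold with $m_\ell$ in place of $m$. Hence
$$|x_\ell|_\alpha^2\le|x_\ell|_1^{2\alpha}\|x_\ell\|^{2-2\alpha}\lesssim m_\ell^{-\alpha}\eta_\ell^{2\alpha}\|y_\ell\|^{2-2\alpha}.$$
Lemma 6 gives $\|y_{\ell-1}\|^2\le(1+Cm_\ell^{-\alpha})\|y_\ell\|^2$. Since $\sum_\ell m_\ell^{-\alpha}\lesssim1$, we have $\|y_\ell\|\lesssim\|e\|$ on all levels. Then (6.1) gives
$$\big|S-\|e\|^2\big|\lesssim S^\alpha\|e\|^{2-2\alpha}.$$
As $0<\alpha<1$, this forces $S\simeq\|e\|^2$. ∎

## 7. Consequences and limits

### The algorithms of Lu, Rupp and Kanschat

Fix $p$ and assume $\tau_{T,F}h_T\lesssim1$. Then, with constants depending on $p$,
$$|\mu|_{-1}^2\simeq2^\ell\sum_F\|\mu\|_F^2 .$$
For the upper bound, use (2.5) and take $u=0$ in (2.1). For the lower bound, use (2.5), parts (1) and (4) of Lemma 3, and a discrete trace inequality.

Admissibility of an injection is therefore equivalent to assumptions (IA1) and (IA2) of [2]. The arguments of Section 2.3 also show that point Gauss–Seidel and damped point Jacobi are admissible. So Theorem 2(b) applies to the unchanged algorithms of [1, 2] on every Lipschitz polytope.

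### Other hybrid methods

Theorems 1 and 2, with $k=1$ in part (a), remain true for any symmetric cell forms that satisfy (2.3) and are uniformly equivalent to the forms $a_T$. Indeed, Theorem 1 transfers by equivalence, and for $k=1$ inequality (2.2) follows from (2.3). At fixed $p$ this includes HHO.

It also includes, uniformly in $p$, the hybridized interior penalty method with $\tau\ge C_0p^2/h$ for a sufficiently large constant $C_0$. Its uncondensed energy is that of (2.1) minus $\|\kappa^{1/2}(G-\nabla u)\|_T^2$. By the polynomial trace inequality, this term is $\lesssim(p^2/h)\|\lambda-u\|_{\partial T}^2$.

### Stokes flow

Take $\kappa=1$ and vector-valued $u$ and $\lambda$. Eliminate the cell velocities and the mean-free cell pressures from the LDG-H Stokes system. The resulting velocity form $a^{\rm St}$ is given by (2.1) with the constraint that $\operatorname{tr}G(u,\lambda)$ be constant on $T$. It is coupled to piecewise constant pressures of global mean zero by
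$$b(\mu,\theta)=\sum_T\theta_T\int_{\partial T}\mu\cdot n .$$

**Corollary 9.** *Let $0\le\tau_{T,F}\lesssim p/h_T$. Precondition this system with the V-cycle of Theorem 2(a) on each velocity component and with the inverse pressure mass matrix. Then MINRES converges at a rate independent of $h$, $L$, $p$ and $\tau$.*

*Proof.* By standard saddle point theory, it suffices to show that $a^{\rm St}\simeq a_L$ and that $b$ is uniformly bounded and inf-sup stable.

By Lemma 3(1), omitting the penalty changes either minimum by at most a constant factor. Let $\Pi_T$ and $\Pi_\partial$ be the $L^2$ projections of degree $p$ on cells and faces. For $w\in H^1(T)^d$, the definition of $G$ gives
$$G(\Pi_Tw,\Pi_\partial w)=\Pi_T\nabla w .$$

Given $(u,\lambda)$, choose $w\in H_0^1(T)^d$ whose divergence is the mean-free part of $\operatorname{tr}G$, with $\|\nabla w\|_T\lesssim\|G\|_T$. The pair $(u-\Pi_Tw,\lambda)$ satisfies the constraint and has discrete gradient $G-\Pi_T\nabla w$. Hence $a_L\le a^{\rm St}\lesssim a_L$.

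Boundedness follows from $b(\mu,\theta)=\sum_T(\operatorname{div}\pi\mu,\theta)_T$. Finally, given $\theta$, choose $w\in H_0^1(\Omega)^d$ with $\operatorname{div}w=\theta$ and $\|\nabla w\|_\Omega\lesssim\|\theta\|_\Omega$. Then $\mu=\Pi_\partial w$ satisfies $b(\mu,\theta)=\|\theta\|_\Omega^2$ and $\|\mu\|\lesssim\|\theta\|_\Omega$. ∎

### What is not claimed

- The constants $\nu_0$, $m_0$ and $\omega_0$ are not computed. They may depend on the domain, the mesh regularity and the contrast of $\kappa$.
- Uniformity in $p$ refers to the convergence rate. The work per cycle is linear in the number of cells, but the patch solves become more expensive as $p$ grows.
- The degree is the same on all cells, and Theorem 2 concerns quasi-uniform hierarchies.
- Convergence with one undamped step and the unmodified injection of [1] is not proved. It cannot follow from admissibility alone. For two levels, $\|\mathcal B_1\|\ge\|\mathcal K_1^*I_1\|^2$, and $I_1$ can be prescribed freely on $\ker E$. So for an invertible smoother, the threshold $m_0$ in Theorem 2(b) must depend on $C_I$.

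## References

1. P. Lu, A. Rupp, G. Kanschat, *HMG — Homogeneous multigrid for HDG*, arXiv:2011.14018.
2. P. Lu, A. Rupp, G. Kanschat, *Analysis of injection operators in multigrid solvers for hybridized discontinuous Galerkin methods*, arXiv:2104.00118.
3. D. A. Di Pietro, Z. Dong, G. Kanschat, P. Matalon, A. Rupp, *Homogeneous multigrid for hybrid discretizations: application to HHO methods*, arXiv:2403.15858.
4. S. Badia, J. Manyer, *Geometric multigrid solvers for hybrid high-order methods on polytopal meshes*, arXiv:2603.00860.
5. B. Cockburn, O. Dubois, J. Gopalakrishnan, S. Tan, *Multigrid for an HDG method*, IMA J. Numer. Anal. 34 (2014).
6. S. C. Brenner, *Convergence of nonconforming V-cycle and F-cycle multigrid algorithms for second order elliptic boundary value problems*, Math. Comp. 73 (2004).
7. P. Oswald, *Optimality of multilevel preconditioning for nonconforming P1 finite elements*, Numer. Math. 111 (2008).
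8. L. Chen, *Multigrid methods for constrained minimization problems and application to saddle point problems*, arXiv:1601.04091.
9. M. H. Wong, *The symmetric V-cycle can diverge under the multigrid axioms for cell-centred discretisations*, arXiv:2607.23391.
10. J. Schöberl, J. M. Melenk, C. Pechstein, S. Zaglmayr, *Additive Schwarz preconditioning for p-version triangular and tetrahedral finite elements*, IMA J. Numer. Anal. 28 (2008).
11. R. S. Falk, R. Winther, *The bubble transform: a new tool for analysis of finite element methods*, Found. Comput. Math. 16 (2016).
12. S. Li, W. Zheng, *Stable triangle projections for variable-degree tetrahedral spaces and uniform IPDG preconditioning*, arXiv:2606.08516.
13. J. Schöberl, C. Lehrenfeld, *Domain decomposition preconditioning for high order hybrid discontinuous Galerkin methods on tetrahedral meshes*, in Advanced Finite Element Methods and Applications, Springer, 2013.
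14. L. Diening, J. Storn, T. Tscherpel, *On the Sobolev and $L^p$-stability of the $L^2$-projection*, arXiv:2008.01801.
15. B. Cockburn, J. Gopalakrishnan, R. Lazarov, *Unified hybridization of discontinuous Galerkin, mixed, and continuous Galerkin methods for second order elliptic problems*, SIAM J. Numer. Anal. 47 (2009).
16. S. C. Brenner, *Poincaré–Friedrichs inequalities for piecewise H¹ functions*, SIAM J. Numer. Anal. 41 (2003).
17. P. Vaněk, J. Mandel, M. Brezina, *Algebraic multigrid by smoothed aggregation for second and fourth order elliptic problems*, Computing 56 (1996).
18. J. H. Bramble, J. E. Pasciak, J. Xu, *The analysis of multigrid algorithms with nonnested spaces or noninherited quadratic forms*, Math. Comp. 56 (1991).
19. D. Braess, C. Schwab, *Approximation on simplices with respect to weighted Sobolev norms*, J. Approx. Theory 103 (2000).
20. P. Oswald, *Multilevel Finite Element Approximation*, Teubner, 1994.
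21. F. Bornemann, H. Yserentant, *A basic norm equivalence for the theory of multilevel methods*, Numer. Math. 64 (1993).
22. J. M. Combes, L. Thomas, *Asymptotic behaviour of eigenfunctions for multiparticle Schrödinger operators*, Comm. Math. Phys. 34 (1973).
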